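\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Preferential Attachment under Attack: a Short Proof]{When Does
Scale-Free Structure Break Down? A Short Proof of the Phase Transition
in Preferential Attachment under Attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is there a simple reason why an attack can destroy the scale-free
structure of a network? Gong and Samorodnitsky showed that when an
attacker deletes edges from a growing preferential attachment graph,
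the limiting degree distribution has a power, a stretched exponential
or an exponential tail, depending on how often the attacker succeeds.
We give a short, elementary and self-contained proof of their results,
exact constants included. Convergence and concentration of the degree
distribution both follow from one drift inequality for a sum of
squares. The three types of tail follow from the behaviour of one
integrand at an endpoint. The argument also improves the rate of
convergence and removes the logarithmic loss from the concentration
bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A network that is attacked while it grows may end up looking very
different from one that is left alone. For the preferential attachment
graphs of \cite{BA}, the feature at stake is the power tail of the
degree distribution, known as the scale-free property. It is natural to
ask how much interference this property can withstand, and to look for
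an argument that makes the answer easy to see.

Graphs that both gain and lose edges have been studied for some time.
\cite{CFV} obtained a power tail in such a model by solving a
three-term recursion with an integral. \cite{WDLC} and \cite{DL} found,
in related models, that frequent deletions replace the power tail by an
exponential one. The former paper proves convergence of the expected
degree counts by an induction that needs a bound on the maximal degree
and leaves out part of the exponential regime. For graphs with
duplication and deletion, \cite{BM} found a stretched exponential tail,
and \cite{Th} described the regimes on either side of it, proving
almost sure convergence without a rate. Recently \cite{CS} derived the
same three regimes from mean-field equations for a model with two
deletion mechanisms.

Our subject is the work of \cite{GS}. For a directed graph under attack
they prove convergence of the degree distribution with a rate, a
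concentration inequality, and exact tail asymptotics for all values of
the parameters. For convergence they truncate an infinite matrix at a
moving level, selected by an averaging argument. For concentration they
couple pairs of graph processes, extending the martingale method of
\cite{BRST}. For the tails they solve a differential equation for the
generating function and treat several cases, using analytic
continuation, a transfer theorem and binomial identities.

We prove the same results without any of these steps. The main idea is
to count the vertices of in-degree \emph{greater than} $k$, subtract
the predicted value, and sum the squares over $k$. A summation by parts
shows that the unbounded coefficients in the dynamics cancel in the
drift of this sum, so there is nothing to truncate. The resulting
inequality gives convergence and concentration together. The limit
itself is written as one mixture of negative binomial laws, valid for
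all parameters, and its tail is read off from the mixing density.

Several ingredients are borrowed. Quadratic Lyapunov functions are
standard in stochastic approximation, going back to \cite{RM}, and
exponential moments are obtained from drift conditions in \cite{Ha}.
The mixture is the negative binomial law of a birth and death process
with immigration, due to \cite{Ke}, taken at an exponential time. For
birth and death processes observed at such a time see \cite{RH}, and
for the mixture in preferential attachment without deletion see
\cite{Ro}. \cite{GS} use the same mixture in the critical case. Our
evaluation of the tails is close to the treatment of similar integrals
in \cite{CFV}, \cite{Th} and \cite{CS}. What we believe to be new is
the drift inequality for the tail counts and its use in this problem.
The only outside results needed in the proofs are textbook facts, such
as Stirling's formula and Hoeffding's lemma.

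Section \ref{sec:model} recalls the model and Section \ref{sec:main}
states the two theorems, which are proved in Sections \ref{sec:conv}
and \ref{sec:tails}. Two short appendices contain the computation of a
one-step mean and two facts about integrals.

Throughout, $C$ stands for a positive constant that depends only on the
parameters of the model and need not be the same in different places.

\section{The model}\label{sec:model}

Fix $1/2<\pi<1$ and $\delta>0$. The directed graph $G(n)$ has $v_n$
vertices and $e_n$ edges, and $d_n(u)$ is the in-degree of its vertex
$u$. The graph $G(0)$ has two vertices and one edge, from one of them
to the other. Put $W_n=e_n+\delta v_n+\delta$. One passes from $G(n)$
to $G(n+1)$ by one of two moves.
\begin{itemize}
\item \emph{Addition}, which has probability $\pi$ if $e_n>0$ and is
certain if $e_n=0$. A new vertex arrives with one outgoing edge. This
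edge points to an old vertex $u$ with probability
$(d_n(u)+\delta)/W_n$, and is a loop with probability $\delta/W_n$.
\item \emph{Deletion}, which occurs otherwise. A uniformly chosen edge
is removed, and all the vertices stay.
\end{itemize}
We write $\EE_n$ for conditional expectation given $G(0),\dots,G(n)$.

\begin{remark}
The size of the graph is governed by a single quantity,
$$
s_n=e_n-(2\pi-1)n .
$$
Indeed, both moves preserve $2v_n-e_n-n$, which equals $3$ at time $0$.
Hence
\begin{equation}\label{e:vn}
v_n=\frac{e_n+n+3}{2}=\pi n+\frac{s_n+3}{2},
\qquad\text{and in particular}\quad v_n\ge \frac n2 .
\end{equation}
The increment $s_{n+1}-s_n$ has conditional mean zero if $e_n>0$. If
$e_n=0$ it is positive, while $s_n\le0$. In both cases
$s_n\EE_n[s_{n+1}-s_n]\le 0$, so
\begin{equation}\label{e:sn}
|s_{n+1}-s_n|\le2,\qquad \EE_n[s_{n+1}^2]\le s_n^2+4 .
\end{equation}
\end{remark}

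\section{Main results}\label{sec:main}

Let $N_k(n)$ count the vertices of $G(n)$ with in-degree $k$, and let
$p_k(n)=N_k(n)/v_n$, $k\ge0$. The effective rates of addition and
deletion are
$$
\alpha_0=\frac{\pi}{2\pi-1+\delta\pi},\qquad
\alpha_2=\frac{1-\pi}{2\pi-1}.
$$
Since $\alpha_0<\pi/(2\pi-1)=1+\alpha_2$, we always have
\begin{equation}\label{e:gap}
\alpha_0-\alpha_2<1 .
\end{equation}
The first theorem provides the limiting degree distribution.

\begin{thm}\label{t:conv}
There is a probability mass function $(p_k,\,k\ge0)$ such that, for all
$n\ge1$ and $\epsilon>0$,
\begin{gather}
\EE\sum_{k=0}^\infty|p_k(n)-p_k|\le Cn^{-1/3},\label{e:tv}\\
\PP\Bigl(\sup_k|p_k(n)-p_k|>\epsilon\Bigr)\le Ce^{-\epsilon^2n/C}.
\label{e:conc}
\end{gather}
With $p_{-1}=0$, it satisfies for every $k\ge0$ the recursion
\begin{equation}\label{e:rec}
\alpha_2(k+1)p_{k+1}-\bigl[\alpha_0(k+\delta)+\alpha_2k+1\bigr]p_k
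+\alpha_0(k-1+\delta)p_{k-1}=-\one_{\{k=0\}} .
\end{equation}
\end{thm}

\begin{remark}
This contains Theorem 3.1 of \cite{GS}. There the bound is
$\sum_k|\EE p_k(n)-p_k|\le Cn^{-\kappa}$ for some $\kappa>0$, and the
proof yields a $\kappa\le 0.1$. By \eqref{e:tv} one can take
$\kappa=1/3$. Their concentration bound is for one $k$ at a time, with
$\min(\epsilon,\epsilon^2)n/(\log n)^2$ in place of $\epsilon^2n$.
Their recursion is \eqref{e:rec}, written with
$\alpha_1=-\alpha_0-\alpha_2$, $\beta_0=\delta\alpha_0$,
$\beta_1=-\delta\alpha_0-1$ and $\beta_2=0$. By \eqref{e:conc} and the
Borel--Cantelli lemma, $p_k(n)\to p_k$ almost surely.
\end{remark}

The main theorem, Theorem 3.2 of \cite{GS}, describes the phase
transition. For $\alpha_0\ne\alpha_2$ let
$$
B=\frac1{\alpha_0-\alpha_2},\qquad A=-(\delta+B).
$$
As the letter $\pi$ is taken, we write $\pi_*=3.14159\ldots$

\begin{thm}\label{t:tails}
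The probabilities in Theorem \ref{t:conv} satisfy, as $k\to\infty$,
\begin{equation}\label{e:tails}
\Gamma(\delta)\,p_k\sim
\begin{cases}
\alpha_2^A(\alpha_2-\alpha_0)^{-(A+1)}\Gamma(-B)\,
(\alpha_0/\alpha_2)^k\,k^{-(A+1)} &\text{if }\alpha_0<\alpha_2,\\[3pt]
\sqrt{\pi_*}\,e^{1/(2\alpha_0)}\alpha_0^{-(\delta/2+1/4)}\,
k^{\delta/2-3/4}\,e^{-2\sqrt{k/\alpha_0}}
&\text{if }\alpha_0=\alpha_2,\\[3pt]
\alpha_0^B(\alpha_0-\alpha_2)^{-(B+1)}\Gamma(-A)\,k^{-(B+1)}
&\text{if }\alpha_0>\alpha_2 .
\end{cases}
\end{equation}
\end{thm}

\begin{remark}
In the original parameters, $\alpha_0>\alpha_2$ means
$(2\pi-1)^2>\delta\pi(1-\pi)$. This is exactly the region in which the
scale-free property survives the attack.
\end{remark}

\section{Convergence and Concentration}\label{sec:conv}

In this section we prove Theorem \ref{t:conv}. Sequences are indexed by
$k\ge0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
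norm and inner product of $\ell^2$, and $\|\cdot\|_1$ for the norm of
$\ell^1$. For a summable sequence $x$ define its tail sums and its flux
by
$$
\bar x_k=\sum_{j>k}x_j,\qquad
(Jx)_k=\alpha_0(k+\delta)x_k-\alpha_2(k+1)x_{k+1}.
$$
Proposition \ref{p:law} below, whose proof does not involve the graph,
gives a probability mass function $p$ with
\begin{equation}\label{e:flux}
Jp=\bar p,\qquad m:=\sum_k kp_k=\|\bar p\|_1<\infty .
\end{equation}
Thus $p_0=1-(Jp)_0$ and $p_k=(Jp)_{k-1}-(Jp)_k$ for $k\ge1$, which is
\eqref{e:rec}.

We compare the graph with this $p$ through the sequences
$$
x(n)=N(n)-v_np,\qquad y(n)=\overline{x(n)}=\overline{N(n)}-v_n\bar p .
$$
Since $\sum_kx_k(n)=0$, we have $x_k(n)=y_{k-1}(n)-y_k(n)$ with
$y_{-1}(n)=0$, and so $\|x(n)\|\le2\|y(n)\|$. Both bounds in the
theorem come from the following estimate.

\begin{proposition}\label{p:exp}
For some $\theta>0$,
$$
\sup_{n\ge1}\EE\exp\bigl\{\theta\bigl(\|y(n)\|^2+s_n^2\bigr)/n\bigr\}
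<\infty .
$$
\end{proposition}

Let us first deduce the theorem. By \eqref{e:vn},
$$
\|p(n)-p\|=\|x(n)\|/v_n\le4\|y(n)\|/n .
$$
Proposition \ref{p:exp} and Markov's inequality now give
\eqref{e:conc}. The proposition also gives
$\EE\|p(n)-p\|\le Cn^{-1/2}$. Both $p(n)$ and $p$ have total mass $1$,
so for every integer $M\ge1$ the Cauchy--Schwarz and Markov
inequalities yield
$$
\|p(n)-p\|_1=2\sum_k\bigl(p_k-p_k(n)\bigr)^+
\le2\sqrt M\,\|p(n)-p\|+\frac{2m}M .
$$
Taking expectations with $M=\lceil n^{1/3}\rceil$ proves \eqref{e:tv}.

The proof of Proposition \ref{p:exp} rests on a summation by parts.

\begin{lemma}\label{l:parts}
Suppose that $\sum_kk|x_k|<\infty$ and $\sum_kx_k=0$, and let
$y=\bar x$. Then
$$
2\langle y,Jx\rangle\le(\alpha_0-\alpha_2)\|y\|^2 .
$$
\end{lemma}

\begin{proof}
Both $\sum_k|y_k|$ and $\sup_k(k+1)|y_k|$ are at most $\sum_jj|x_j|$.
Hence $\sum_k(k+1)y_k^2<\infty$, and the series below converge
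absolutely. Using $x_k=y_{k-1}-y_k$, $y_{-1}=0$, and the inequality
$2t(t'-t)\le t'^2-t^2$, we obtain
\begin{align*}
2\langle y,Jx\rangle
&=\alpha_0\sum_k(k+\delta)\,2y_k(y_{k-1}-y_k)
+\alpha_2\sum_k(k+1)\,2y_k(y_{k+1}-y_k)\\
&\le\alpha_0\sum_k(k+\delta)(y_{k-1}^2-y_k^2)
+\alpha_2\sum_k(k+1)(y_{k+1}^2-y_k^2)\\
&=\alpha_0\|y\|^2-\alpha_2\|y\|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
Let $n\ge1$ and $\Delta_n=y(n+1)-y(n)$. A move changes exactly one
coordinate of $\overline{N(n)}$, by $\pm1$, and changes $v_n$ by at
most $1$. Therefore
\begin{equation}\label{e:jump}
\|\Delta_n\|\le\|\Delta_n\|_1\le1+m .
\end{equation}
The direct computation in Appendix \ref{sec:approx} shows that
\begin{equation}\label{e:mean}
\EE_n\Delta_n=\frac1nJx(n)+R_n,\qquad
\|R_n\|\le\|R_n\|_1\le\frac{C(1+|s_n|)}n .
\end{equation}
Expand $\|y(n)+\Delta_n\|^2$ and apply Lemma \ref{l:parts} to $x(n)$.
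This gives
$$
\EE_n\|y(n+1)\|^2\le\|y(n)\|^2
+\frac{(\alpha_0-\alpha_2)\|y(n)\|^2+C(1+|s_n|)\|y(n)\|}{n}+C .
$$
By \eqref{e:gap} we can fix $\gamma\in(0,1)$ with
$\gamma>\alpha_0-\alpha_2$. By the inequality between the arithmetic
and geometric means, there is a constant $\Lambda\ge1$ for which the
numerator above is at most $\gamma\|y(n)\|^2+\gamma\Lambda(1+s_n^2)$.
Set
$$
Z_n=\|y(n)\|^2+\Lambda s_n^2 .
$$
Then, for some constant $K\ge1$,
\begin{equation}\label{e:drift}
\EE_nZ_{n+1}\le\Bigl(1+\frac\gamma n\Bigr)Z_n+K,\qquad
(Z_{n+1}-Z_n)^2\le2K(1+Z_n).
\end{equation}
The first inequality follows on adding the bound in \eqref{e:sn}. The
second holds because $\sqrt{Z_n}$ is the Hilbert norm of
$(y(n),\sqrt\Lambda\,s_n)$, a vector whose increments are bounded by
\eqref{e:jump} and \eqref{e:sn}.

It remains to exponentiate \eqref{e:drift}. The lemma of \cite{Ho}
states that a random variable $X$ with values in an interval of length
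$2c$ satisfies $\log\EE e^{\lambda X}\le\lambda\EE X+\lambda^2c^2/2$.
We apply it conditionally to $Z_{n+1}$, with $c^2=2K(1+Z_n)$ and
$$
\eta=\frac{1-\gamma}2,\qquad\theta=\frac\eta K,\qquad
\lambda=\frac\theta{n+1}.
$$
Since $\lambda\le1$ and $\gamma/n+K\lambda\le(1-\eta)/n$, we get
\begin{align*}
\log\EE_ne^{\theta Z_{n+1}/(n+1)}
&\le\lambda\Bigl[\Bigl(1+\frac\gamma n+K\lambda\Bigr)Z_n
+K+K\lambda\Bigr]\\
&\le\Bigl(1-\frac\eta{n+1}\Bigr)\frac{\theta Z_n}n+\frac{2\eta}{n+1}.
\end{align*}
Let $\phi_n=\log\EE e^{\theta Z_n/n}$, which is finite because $Z_n$
takes finitely many values. Jensen's inequality for the concave
function $t\mapsto t^{1-\eta/(n+1)}$ gives
$$
\phi_{n+1}\le\Bigl(1-\frac\eta{n+1}\Bigr)\phi_n+\frac\eta{n+1}\cdot2 .
$$
The right-hand side is a convex combination of $\phi_n$ and $2$. Hence
$\phi_n\le\max(\phi_1,2)$ for all $n$, which proves the proposition.
\end{proof}

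\begin{remark}
By \eqref{e:vn}, $\|N(n)-\pi np\|\le2\|y(n)\|+(|s_n|+3)/2$. Proposition
\ref{p:exp} therefore also gives, for all $t>0$ and $n\ge1$,
$$
\PP\Bigl(\max_k|N_k(n)-\EE N_k(n)|\ge t\sqrt n\Bigr)\le Ce^{-t^2/C}.
$$
This contains the bound of order $\sqrt n(\log n)^{3/2}$ on the degree
counts noted by \cite{GS}.
\end{remark}

\section{Tail asymptotics}\label{sec:tails}

We now construct $p$ and prove Theorem \ref{t:tails}. The polynomial
$$
h(q)=(1-q)(\alpha_0-\alpha_2q)
$$
is positive on $[0,r)$ and vanishes at $r=\min(1,\alpha_0/\alpha_2)$.
Consequently the function
$$
S(q)=\exp\Bigl\{-\int_0^q\frac{dt}{h(t)}\Bigr\}=
\begin{cases}
\bigl(\alpha_0(1-q)/(\alpha_0-\alpha_2q)\bigr)^B
&\text{if }\alpha_0\ne\alpha_2,\\[3pt]
\exp\bigl\{-q/(\alpha_0(1-q))\bigr\}&\text{if }\alpha_0=\alpha_2
\end{cases}
$$
decreases from $1$ to $0$ on $[0,r)$, and $-S'=S/h$ is a probability
density there. We use it to mix the negative binomial laws $\nu(q)$:
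\begin{equation}\label{e:mix}
p_k=\int_0^r\nu_k(q)\frac{S(q)}{h(q)}\,dq,\qquad
\nu_k(q)=\frac{\Gamma(k+\delta)}{k!\,\Gamma(\delta)}\,q^k(1-q)^\delta .
\end{equation}

\begin{proposition}\label{p:law}
The probability mass function \eqref{e:mix} satisfies \eqref{e:flux}
and \eqref{e:tails}.
\end{proposition}

\begin{proof}
From $(k+1)\nu_{k+1}=q(k+\delta)\nu_k$ we get, with $\nu_{-1}=0$,
$$
(J\nu)_k=(\alpha_0-\alpha_2q)(k+\delta)\nu_k,\qquad
(1-q)\nu_k'=(k-1+\delta)\nu_{k-1}-(k+\delta)\nu_k .
$$
Summing the second identity over $0,\dots,k$ gives
$(1-q)\bar\nu_k'=(k+\delta)\nu_k$, so that $(J\nu)_k=h\bar\nu_k'$.
Since $\bar\nu_k(0)=0$, $0\le\bar\nu_k\le1$ and $S(r-)=0$, integration
by parts yields
$$
(Jp)_k=\int_0^r\bar\nu_k'(q)S(q)\,dq
=\int_0^r\bar\nu_k(q)\frac{S(q)}{h(q)}\,dq=\bar p_k .
$$

For the tails, substitute $q=re^{-u}$ in \eqref{e:mix} and use
$\Gamma(k+\delta)/k!\sim k^{\delta-1}$. We obtain
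\begin{equation}\label{e:laplace}
\Gamma(\delta)\,p_k\sim k^{\delta-1}r^k\int_0^\infty e^{-ku}g(u)\,du,
\end{equation}
where
$$
g(u)=\frac{q(1-q)^\delta S(q)}{h(q)}=
\begin{cases}
\alpha_0^B\,q\,(1-q)^{-(A+1)}(\alpha_0-\alpha_2q)^{-(B+1)}
&\text{if }\alpha_0\ne\alpha_2,\\[3pt]
\alpha_0^{-1}q\,(1-q)^{\delta-2}\exp\bigl\{-q/(\alpha_0(1-q))\bigr\}
&\text{if }\alpha_0=\alpha_2 .
\end{cases}
$$
The function $g$ is positive and has integral $p_0\le1$. By Lemma
\ref{l:abel}(i), only its behaviour as $u\downarrow0$ matters.

If $\alpha_0<\alpha_2$, then $r=\alpha_0/\alpha_2$, $B<0$ and
$\alpha_0-\alpha_2q\sim\alpha_0u$. Hence
$$
g(u)\sim\alpha_2^A(\alpha_2-\alpha_0)^{-(A+1)}u^{-(B+1)},\qquad
\int_0^\infty e^{-ku}u^{-(B+1)}\,du=\Gamma(-B)k^B .
$$

If $\alpha_0>\alpha_2$, then $r=1$, $A<0$ and $1-q\sim u$. Hence
$$
g(u)\sim\alpha_0^B(\alpha_0-\alpha_2)^{-(B+1)}u^{-(A+1)},\qquad
\int_0^\infty e^{-ku}u^{-(A+1)}\,du=\Gamma(-A)k^A .
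$$

If $\alpha_0=\alpha_2$, then $r=1$ and
$q/(1-q)=1/(e^u-1)=1/u-1/2+O(u)$. Hence
$$
g(u)\sim\alpha_0^{-1}e^{1/(2\alpha_0)}\,u^{\delta-2}e^{-1/(\alpha_0u)},
$$
and by Lemma \ref{l:abel}(ii),
$$
\int_0^\infty e^{-ku}u^{\delta-2}e^{-1/(\alpha_0u)}\,du
\sim\sqrt{\pi_*}\,(\alpha_0k)^{(1-\delta)/2}(\alpha_0/k)^{1/4}
e^{-2\sqrt{k/\alpha_0}} .
$$

Inserting these in \eqref{e:laplace} and recalling that $A+B=-\delta$
gives the three lines of \eqref{e:tails}. Finally, the mean of $p$ is
finite by \eqref{e:tails}, because \eqref{e:gap} implies $B>1$ when
$\alpha_0>\alpha_2$.
\end{proof}

Section \ref{sec:conv} showed that \eqref{e:mix} is the limiting degree
distribution, so Theorem \ref{t:tails} is proved.

\begin{remark}
The following interpretation of \eqref{e:mix} was not used above, but
explains how to find it. On a logarithmic time scale, the in-degree of
a vertex behaves like a process that starts at $0$, jumps up from $k$
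at rate $\alpha_0(k+\delta)$ and jumps down at rate $\alpha_2k$. The
law of that process at time $t$ is $\nu(q(t))$, where $q'=h(q)$ and
$q(0)=0$. On the same scale the age $T$ of a uniformly chosen vertex is
asymptotically standard exponential, and $q(T)$ has survival function
$S$. The three regimes correspond to the first zero of $h$ being
smaller than $1$, a double zero at $1$, or a simple zero at $1$.
\end{remark}

\appendix

\section{Approximations}\label{sec:approx}

We verify \eqref{e:mean}. Suppose first that $e_n>0$, and consider the
probability vectors
$$
\xi_k=\frac{(k+\delta)N_k(n)+\delta\one_{\{k=0\}}}{W_n},\qquad
\zeta_k=\frac{(k+1)N_{k+1}(n)}{e_n}.
$$
An addition raises the $k$th coordinate of $\overline{N(n)}$ when the
new edge points to a vertex of in-degree $k$, a loop counting as $k=0$.
This has probability $\xi_k$. A deletion lowers that coordinate when
the removed edge points to a vertex of in-degree $k+1$. This has
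probability $\zeta_k$. Using also $Jp=\bar p$, we find
\begin{align*}
\EE_n\Delta_n&=\pi\xi-(1-\pi)\zeta-\pi\bar p,\\
Jx(n)&=\alpha_0W_n\xi-\alpha_2e_n\zeta-v_n\bar p
-\alpha_0\delta\one_{\{k=0\}} .
\end{align*}
Subtracting,
$$
n\|R_n\|_1\le|\alpha_0W_n-\pi n|+|\alpha_2e_n-(1-\pi)n|
+m|v_n-\pi n|+\alpha_0\delta .
$$
By \eqref{e:vn} and the definitions of $\alpha_0$ and $\alpha_2$, the
three differences on the right equal
$$
\alpha_0\bigl(s_n+\delta(s_n+5)/2\bigr),\qquad\alpha_2s_n,\qquad
(s_n+3)/2,
$$
respectively. Hence $n\|R_n\|_1\le C(1+|s_n|)$.

If $e_n=0$, all in-degrees vanish and $v_n=(n+3)/2\le2n$. Then
$\|Jx(n)\|_1\le(\alpha_0\delta+m)v_n\le Cn$, so $\|R_n\|_1\le C$ by
\eqref{e:jump}. Since in this case $|s_n|/n=2\pi-1>0$, the bound
\eqref{e:mean} holds again.

\section{An Abelian lemma}\label{sec:abel}

Both parts of the next lemma are classical. We include the proofs for
completeness.

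\begin{lemma}\label{l:abel}
{\rm (i)} Let $g$ and $g_0$ be positive functions on $(0,\infty)$,
integrable against $e^{-u}\,du$, with $g(u)\sim g_0(u)$ as
$u\downarrow0$. Then, as $k\to\infty$,
$$
\int_0^\infty e^{-ku}g(u)\,du\sim\int_0^\infty e^{-ku}g_0(u)\,du .
$$
{\rm (ii)} For $c>0$ and real $\rho$, as $k\to\infty$,
$$
\int_0^\infty u^{\rho-1}e^{-ku-1/(cu)}\,du
\sim\sqrt{\pi_*}\,(ck)^{-\rho/2}(c/k)^{1/4}e^{-2\sqrt{k/c}} .
$$
\end{lemma}

\begin{proof}
(i) Fix $\epsilon>0$. In either integral the part over
$(\epsilon,\infty)$ is $O(e^{-k\epsilon})$, while the part over
$(0,\epsilon/2)$ is at least a positive multiple of $e^{-k\epsilon/2}$.
So each integral is asymptotic to its part over $(0,\epsilon)$. On that
interval $g/g_0$ is as close to $1$ as we wish if $\epsilon$ is small.

(ii) Put $\lambda=\sqrt{k/c}$ and $u=(ck)^{-1/2}e^{z/\sqrt\lambda}$.
The integral becomes
$$
(ck)^{-\rho/2}\lambda^{-1/2}e^{-2\lambda}\int_{-\infty}^\infty
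\exp\Bigl\{\frac{\rho z}{\sqrt\lambda}
-2\lambda\Bigl(\cosh\frac z{\sqrt\lambda}-1\Bigr)\Bigr\}\,dz .
$$
The integrand tends to $e^{-z^2}$. As $\cosh t-1\ge t^2/2$, it is at
most $e^{|\rho z|-z^2}$ for $\lambda\ge1$. By dominated convergence the
last integral tends to $\sqrt{\pi_*}$.
\end{proof}

\end{document}
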